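# A Short Proof of Dual Trade-offs for Black and Black-White Pebbling

Claude

*Autonomous unpublished manuscript*

## Abstract

Time-space trade-offs for resolution can be obtained from graphs whose upper bounds hold for black pebbling and whose lower bounds hold for black-white pebbling. Nordström (2010) constructed a two-parameter family of such graphs by an intricate analysis of a construction of Carlson and Savage. We give a short proof of his theorem. Our graphs are stacks of paths. The lower bound comes from one induction, in which each moment of the pebbling is weighted by the product of the numbers of pebbles on the paths. The proof also gives smaller graphs and a stronger time bound. In addition, we give direct proofs of Nordström's companion results that resolution can outperform black pebbling.

## 1 Introduction

Pebble games describe how much memory a computation needs, and how much recomputation is forced when memory is scarce. Black pebbles stand for computed values. White pebbles, introduced in [CS76], stand for guesses that must be verified later.

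**Definition 1.1 (Pebble game).** Let $G$ be a directed acyclic graph (DAG) with a unique sink $z$. Each vertex carries at most one pebble. A move does one of the following:

1. It places a black pebble on an empty vertex whose immediate predecessors all carry pebbles.
2. It removes a black pebble.
3. It places a white pebble on an empty vertex.
4. It removes a white pebble from a vertex whose immediate predecessors all carry pebbles.

A *pebbling* starts from the empty graph and ends with a black pebble on $z$ and no other pebbles. Its *time* is the number of moves, and its *space* is the largest number of pebbles present at once. The least space of a pebbling is denoted $\mathit{BW\text{-}Peb}(G)$. The least space of a *black* pebbling, one without white pebbles, is denoted $\mathit{Peb}(G)$.

The game enters proof complexity through the following formulas [BW01].

**Definition 1.2 (Pebbling contradiction).** The formula $Peb_G$ has a variable for each vertex of $G$. Its clauses are $\overline z$ and, for every vertex $v$, the clause saying that the immediate predecessors of $v$ together imply $v$. For a non-constant Boolean function $f$, we obtain $Peb_G[f]$ by replacing each variable with $f$ applied to fresh variables and expanding each clause into CNF.

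Black pebblings of $G$ give resolution refutations of these formulas [BIW04]. For suitable $f$, refutations give black-white pebblings [BN11]. Nordström [Nor12] addressed the mismatch between these two reductions in two ways. He constructed graphs with strong trade-offs that hold in both games, and he showed that on certain other graphs resolution does better than black pebbling.

### 1.1 Our Results

Our main purpose is to give a short proof of the trade-off theorem, which is the technically hardest result of [Nor12].

**Theorem 1.3 ([Nor12, Theorem 1.9]).** *For all positive integers $c,r$ there is an explicit DAG $\Gamma(c,r)$ with a unique sink, indegree 2 and size $\Theta(cr^3+c^3r^2)$ such that:*

1. *$\mathit{BW\text{-}Peb}(\Gamma(c,r))=r+O(1)$ and $\mathit{Peb}(\Gamma(c,r))=2r+O(1)$.*
2. *Some black pebbling has space $O(c+r)$ and time linear in the size of the graph.*
3. *For $0<s\le c/8$, every black-white pebbling in space at most $r+s$ takes time at least $\left(\frac{c-2s}{4s+4}\right)^r r!$.*

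We prove part 3 with the larger bound $(cr/(s+1))^r$, for all $0\le s\le c$. We also show that the size can be reduced to $\Theta(cr^3+c^2r^2)$.

The proof in [Nor12] extends the black pebbling argument of Carlson and Savage [CS82]. Pyramids at every level of a recursive construction force pebbles off the lower levels. The analysis needs a normal form for pebblings, the exact black-white price of pyramids, and bounds on how many pyramids and path sections can be occupied at once. The later accounts known to us [BN11, Nor15, dRMNR21] use the same graphs. Our lower bound needs none of these tools. We attach one pyramid at the very end, only to raise the black price from about $r$ to the value $2r+O(1)$ in the statement.

Several ingredients come from earlier work. Long paths that repeatedly read the outputs of the level below are the spines of [CS82, Nor12]. Discarding the paths that are occupied at either end of a time interval is a standard step, used for instance for stacks of superconcentrators in [LT82]. Summing pebble counts over time is the idea behind cumulative space [AS15, ADNV17]. Related black-white lower bounds, of the form $\Omega(n^k)$ for a constant number $k$ of pebbles, appear in [ADNV17, DL17]. The step we have not seen before is to sum the *product* of the pebble counts on the different levels.

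We also prove the other headline results of [Nor12]. The graphs involved are defined in Section 5.

**Theorem 1.4 ([Nor12, Theorems 1.4, 1.6 and 1.8]).** *Fix a non-constant Boolean function $f$.*

1. *If $G$ is the bit reversal graph on $2n$ vertices and $1\le s=O(\sqrt n)$, then $Peb_G[f]$ has a resolution refutation in total space $O(s)$ and length $O(n^2/s^2)$.*
2. *If $G$ is the Kalyanasundaram–Schnitger graph $\Lambda(p,q,k)$, then $Peb_G[f]$ has a resolution refutation in total space $O(p+kq)$ and length linear in the size of $G$.*

For comparison, black pebblings of the bit reversal graph in space $s$ take time $\Omega(n^2/s)$ [LT82], and $\mathit{Peb}(\Lambda(p,q,k))\ge pq$ [KS91]. Two choices of parameters give total space $O(p)$:

- With $q=\Theta(\log p/\log\log p)$ and $k=\Theta(p/q)$, the graph has polynomial size and black price $\Omega(p\log p/\log\log p)$.
- With $q=p$ and $k=1$, the graph has size $\exp(\Theta(p\log p))$ and black price at least $p^2$.

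For Theorem 1.4 the simplification is more modest. Like [Nor12], we follow the pebbling strategies of [LT82, KS91], but we run them directly on clauses with at most two literals.

### 1.2 Organization of This Paper

Section 2 sketches the ideas, and Section 3 collects the standard facts we use. Theorem 1.3 is proved in Section 4 and Theorem 1.4 in Section 5. Section 6 contains some closing remarks.

## 2 Outline of Constructions and Proofs

The trade-off graph consists of $r$ paths, called rows. Each row is cut into blocks, and every block reads all outputs of the row below. To get through a block, a pebbling must keep that block occupied during an interval in which it visits all those outputs. Since the outputs outnumber the pebbles, it must get through many blocks of the lower row within this interval, and so on downwards.

This produces exponentially many $r$-tuples of blocks, one block from each row, whose members are occupied simultaneously at some moment. If the rows hold $p_1,\dots,p_r$ pebbles, then one moment accounts for at most $p_1\cdots p_r$ tuples. With $S$ pebbles this product is at most $(S/r)^r$, so there must be many moments. Counting tuples in this way makes it unnecessary to control the order in which the pebbling works.

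For resolution, the point is that a path can be traversed before its first vertex is known to be true. It suffices to know the side inputs of the path, and the result is a single implication from its first vertex to its last.

## 3 Preliminaries

### 3.1 The Resolution Proof System

A refutation of a CNF formula starts with an empty memory and derives the empty clause. Each step downloads a clause of the formula, erases a clause, or adds the resolvent $C\vee D$ of stored clauses $C\vee x$ and $D\vee\overline x$. The *length* is the number of downloads and inferences. The *total space* is the largest number of literal occurrences in memory at once.

We use the implicational completeness of resolution: if a set of clauses implies a non-tautological clause $D$, then some subclause of $D$ can be derived from it. When only $O(1)$ variables are involved, this takes $O(1)$ length and total space.

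### 3.2 Two Facts About Pebbling

Time $t$ refers to the configuration after $t$ moves, and intervals consist of consecutive integer times. "Predecessor" always means immediate predecessor. A set of vertices is *free* if it carries no pebbles. The following observation goes back to [GT78].

**Observation 3.1.** *Suppose that a path $Q$ is free at times $\sigma$ and $\tau$, and that its last vertex carries a pebble at some time in between. Then every vertex of $Q$, and every predecessor of such a vertex, carries a pebble at some time strictly between $\sigma$ and $\tau$.*

*Proof.* If $v\in Q$ carries a pebble between $\sigma$ and $\tau$, then this pebble is both placed and removed between these times. Just after its placement if it is black, or just before its removal if it is white, $v$ and all its predecessors carry pebbles. Apply this to the last vertex of $Q$ and continue backwards along $Q$. ∎

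The *pyramid* $\Pi_h$ has levels of $h+1,h,\dots,1$ vertices. The $j$th vertex of each level above the first has edges from vertices $j$ and $j+1$ of the level below. Pebbling level by level gives a linear-time black pebbling in space $h+2$. We quote two classical bounds, which play no part in the time lower bound.

**Theorem 3.2 ([Coo74, Kla85]).** *$\mathit{Peb}(\Pi_h)=h+2$ and $\mathit{BW\text{-}Peb}(\Pi_h)\le h/2+O(1)$.*

## 4 Stacks of Paths and Strong Dual Trade-offs

**Definition 4.1 (Stack of paths).** For positive integers $r,w,b$, the graph $G(r,w,b)$ consists of $r$ disjoint directed paths with $bw^2$ vertices each, called *rows* $1,\dots,r$.

- Each row is cut into $w$ consecutive *segments*, and each segment into $b$ consecutive *blocks* of $w$ vertices.
- The last vertex of the $j$th segment is the $j$th *output* of the row.
- For $i\ge2$, the $j$th vertex of every block in row $i$ has an edge from the $j$th output of row $i-1$.

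The graph has $rbw^2$ vertices and indegree at most 2. Its unique sink is the last vertex of row $r$.

**Lemma 4.2.** *$G(r,w,b)$ has a black pebbling in space at most $r+1$. It also has a linear-time black pebbling in space at most $2w+2$.*

*Proof.* We show by induction on $i$ that any vertex of row $i$ can be pebbled with $i+1$ pebbles, leaving no other pebbles behind. Two pebbles suffice on row 1. For $i\ge2$, walk along row $i$. While holding the current vertex, use $i$ more pebbles to pebble the output needed by the next vertex. Then pebble that vertex and clear its predecessors, a step that involves at most $3\le i+1$ pebbles.

For linear time, walk once along each of the rows $1,\dots,r$ in turn with two pebbles. Leave pebbles on the outputs of each row until the next row is finished. ∎

We turn to the lower bound. Fix any sequence of legal moves on $G(r,w,b)$ that never has more than $S<w/2$ pebbles. Put
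$$a=(w-2S)\,b,$$
and let $p_i(t)$ be the number of pebbles on row $i$ at time $t$. A non-empty interval $I$ *covers* row $i$ if each output of that row carries a pebble at some time in $I$. By convention, every non-empty interval covers row 0.

**Lemma 4.3.** *If $I$ covers row $i$, then*
$$\sum_{t\in I}p_1(t)\cdots p_i(t)\ \ge\ a^i .$$

*Proof.* We use induction on $i$. For $i=0$ the claim is $|I|\ge1$.

Let $i\ge1$ and $I=[\sigma,\tau]$. At least $w-2S$ segments of row $i$ are free at both $\sigma$ and $\tau$. Their outputs carry pebbles during $I$, so by Observation 3.1 all their vertices do. These segments contain at least $a$ blocks.

For each such block $B$, choose a time in $I$ at which its last vertex carries a pebble. Let $I_B$ be the maximal interval around this time throughout which $B$ carries at least one pebble. Since $B$ is free at $\sigma$ and $\tau$, we have $I_B\subseteq I$, and $B$ is free just before and just after $I_B$. By Observation 3.1 applied to $B$, the interval $I_B$ covers row $i-1$.

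The blocks are disjoint, so each time $t$ lies in at most $p_i(t)$ of the intervals $I_B$. Hence
$$\sum_{t\in I}p_1(t)\cdots p_i(t)\ \ge\ \sum_B\ \sum_{t\in I_B}p_1(t)\cdots p_{i-1}(t)\ \ge\ a\cdot a^{i-1}.\qquad ∎$$

**Lemma 4.4.** *If a black-white pebbling of $G(r,w,b)$ has time $T$ and space at most $S<w/2$, then*
$$S\ge r\qquad\text{and}\qquad T\ge\left(\frac{(w-2S)\,b\,r}{S}\right)^{r}.$$

*Proof.* Remove the final pebble at time $T+1$. Observation 3.1, applied to all of row $r$, shows that $[1,T]$ covers this row. By Lemma 4.3,
$$\sum_{t=1}^Tp_1(t)\cdots p_r(t)\ge a^r>0.$$
Some term is positive, so at some time every row carries a pebble. This gives $S\ge r$. Every term is at most $(S/r)^r$ by the inequality of arithmetic and geometric means, so $T\ge(ar/S)^r$. ∎

It remains to choose the parameters.

*Proof of Theorem 1.3.* Let $w=3(c+r)$, let $b\ge cr/(c+r)$ be an integer, and write $G=G(r,w,b)$. Form $\Gamma=\Gamma(c,r)$ from $G$ and a disjoint pyramid $\Pi_{2r}$ by adding an edge from the apex of the pyramid to the first vertex of row $r$. Then $\Gamma$ has a unique sink and indegree 2. Any pebbling of $\Gamma$ restricts to a pebbling of $G$ with no greater time or space.

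*Size.* There are $9rb(c+r)^2+O(r^2)$ vertices. We have
$$\frac{cr^2+c^3r}{(c+r)^2}\ \ge\ \frac{cr}{c+r}\ \ge\ \frac12 .$$
Taking $b$ to be the ceiling of the first fraction gives size $\Theta(cr^3+c^3r^2)$, as stated. The ceiling of the second gives the smaller size $\Theta(cr^3+c^2r^2)$.

*Parts 1 and 2.* Pebble the pyramid first, keep a black pebble on its apex, and then pebble $G$ as in Lemma 4.2. By Theorem 3.2, the first strategy of that lemma gives
$$\mathit{BW\text{-}Peb}(\Gamma)\le r+O(1)\qquad\text{and}\qquad \mathit{Peb}(\Gamma)\le 2r+2.$$
The second strategy, preceded by the level-by-level pebbling of the pyramid, gives part 2.

Conversely, a black pebbling of $\Gamma$ must reach the apex, so $\mathit{Peb}(\Gamma)\ge2r+2$. Since $r<w/2$, Lemma 4.4 gives $\mathit{BW\text{-}Peb}(\Gamma)\ge r$.

*Part 3.* Let $0\le s\le c$ and $S=r+s$. Then $w-2S\ge c+r$, and hence $(w-2S)b\ge cr$. Also $S\le r(s+1)$. By Lemma 4.4, every pebbling in space at most $S$ takes time at least
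$$\left(\frac{cr\cdot r}{r(s+1)}\right)^r=\left(\frac{c}{s+1}\right)^r r^r .$$
For $0<s\le c/8$ this is at least $\left(\frac{c-2s}{4s+4}\right)^r r!$. ∎

Working directly with the stack widens the range of the trade-off for slowly growing space. In [Nor12, Theorem 1.10] this range extends to about $(n/g^2)^{1/3}$.

**Corollary 4.5.** *Let $g=g(n)$ be integer-valued with $g=\omega(1)$ and $g=o(n^{1/3})$, and fix $0<\epsilon<1/2$. For large $n$ there are explicit single-sink DAGs of size $\Theta(n)$ and indegree 2 such that:*

1. *Both pebbling prices lie between $g$ and $g+1$.*
2. *Some black pebbling has time $O(n)$ and space $O(\sqrt{n/g})$.*
3. *Every black-white pebbling in space at most $(n/g)^{1/2-\epsilon}$ takes time $n^{\Omega(g)}$.*

*Proof.* Take $G(g,w,1)$ with $w=\lceil\sqrt{n/g}\,\rceil$. For large $n$ we have $w>2g$, so Lemmas 4.2 and 4.4 give parts 1 and 2. For $S=(n/g)^{1/2-\epsilon}\le w/4$, Lemma 4.4 gives time at least $(w/(2S))^g\ge((n/g)^\epsilon/2)^g$. ∎

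## 5 Separations of Black Pebbling and Resolution

All graphs in this section have indegree at most 3. We store two kinds of clauses over the vertices: *facts* $v$ and *arrows* $x\to v$. They may be erased at any time, and are derived by three rules.

- **(F)** From the facts for all predecessors of $v$, derive $v$.
- **(A)** Let $u$ be a predecessor of $v$. From $x\to u$ and the facts for the other predecessors, derive $x\to v$. If $x=u$, no arrow is needed as a premise.
- **(M)** From $x$ and $x\to v$, derive $v$.

The next lemma is in essence a special case of [Nor12, Lemma 2.5]. We include the proof.

**Lemma 5.1.** *Suppose that these rules derive the sink $z$ in $L$ steps, with at most $m$ clauses stored at once. Then for fixed $f$, the formula $Peb_G[f]$ has a refutation in length $O(L)$ and total space $O(m)$.*

*Proof.* Write $C[f]$ for the CNF obtained from a clause $C$ by substitution. For each stored $C$, keep a set of clauses over the variables of $C[f]$ that implies $C[f]$. Such a set has constant size.

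Each new clause $C$ is implied by at most three stored clauses and at most one clause of $Peb_G$, and substitution preserves this implication. Download the substituted clause of $Peb_G$, if there is one. Derive a subclause of each non-tautological member of $C[f]$, and erase the auxiliary clauses. Only $O(1)$ variables are involved, so this costs $O(1)$ length and extra space. One more step of the same kind derives the empty clause from $z$ and $\overline z$. ∎

### 5.1 Bit Reversal Graphs

Let $n$ be a power of two. The *bit reversal graph* [LT82] has a lower path $u_0,\dots,u_{n-1}$, an upper path $v_0,\dots,v_{n-1}$, and an edge from $u_{\mathrm{rev}(x)}$ to $v_x$ for every $x$. Here $\mathrm{rev}$ reverses a bit string, and indices have $\log_2n$ bits.

*Proof of Theorem 1.4, part 1.* Let $K=\Theta(s)$ be the largest power of two not exceeding $\min\{s,\sqrt n\}$. Write each index as a concatenation $(i,j,l)$, where $i$ and $l$ have $\log_2K$ bits each. The lower predecessor of $v_{(i,j,l)}$ is $u_{(\mathrm{rev}\,l,\ \mathrm{rev}\,j,\ \mathrm{rev}\,i)}$.

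Cut the upper path into $K$ pieces according to $i$, and let $e_i$ be the last vertex of piece $i$. In each piece we keep a *marker* on the last vertex $v$ reached so far. The marker is the fact $v$ in piece 0, and the arrow $e_{i-1}\to v$ in piece $i>0$. Given the fact for the lower predecessor of the next vertex, one application of (F) or (A) advances the marker, or creates it at the start of the piece.

For $j=0,\dots,n/K^2-1$, do the following.

1. Walk along the lower path by (F), retaining the $K$ facts $u_{(l',\,\mathrm{rev}\,j,\,0)}$ for $0\le l'<K$.
2. For $i'=0,\dots,K-1$, the stored lower facts are $u_{(l',\,\mathrm{rev}\,j,\,i')}$. These are the lower predecessors of the $K$ vertices $v_{(i,j,l)}$ with $i=\mathrm{rev}\,i'$. Advance the marker of piece $i$ across these vertices. Then move each lower fact one step along its path, or erase it if $i'=K-1$.

In the end we hold $e_0$ and all arrows $e_{i-1}\to e_i$, and (M) yields the sink. Each value of $j$ costs $O(n+K^2)=O(n)$ steps, for a total of $O(n^2/K^2)$. Only $O(K)$ clauses are stored at once. Now apply Lemma 5.1. ∎

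### 5.2 Kalyanasundaram–Schnitger Graphs

We use the graphs of [KS91] in the form given in [Nor12], with $1\le k\le p$ and $0\le q\le p$. The graph $\Lambda(p,q,k)$ consists of a sequence of *layers* and some further paths, called *detours*. Each layer is a path on $p$ vertices, whose $j$th vertex has an edge to the $j$th vertex of the next layer.

For $q=0$ there is one layer and no detour. For $q>0$ the graph is a concatenation of $\lceil p/k\rceil+1$ *units*. A unit consists of a run $B$ of $(p+1)^2$ layers, then a copy $Y$ of $\Lambda(p,q-1,k)$, and then a run $A$ of $(p+1)^3$ layers. Within $B$ and within $A$, the last vertex of each layer also has an edge to the first vertex of the next.

Each unit has $k$ detours of its own, with $p+1$ vertices each. The $i$th of them is attached as follows.

- Its first vertex has an edge from vertex $\lfloor ip/k\rfloor$ of the last layer of $Y$.
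- Its other $p$ vertices have edges from the last layer of $B$, one each, in reverse order.
- Its last vertex has edges to the vertices $j$ of the first layer of $A$ with $(i-1)p/k<j\le ip/k$.

*Proof of Theorem 1.4, part 2.* Say that a detour *opens* at the last layer of its run $B$ and *closes* at the last layer of its copy $Y$. Go through the layers in order, doing the following at each layer.

1. Derive the facts for this layer from left to right by (F). Every predecessor outside the layer lies in the previous layer or is the last vertex of a detour that closed there. Then erase the facts for those earlier vertices.
2. Walk by (A) along each detour that opens here. Keep only the arrow from its first vertex to its last.
3. For each detour that closes here, derive its first vertex by (F) and its last vertex by (M). Keep only the latter fact in place of the arrow.

A detour has a stored clause only while we are inside its unit. Each layer lies in at most one unit at each of the $q$ levels of recursion. Hence at most $2p+kq+O(1)$ clauses are stored at once. The number of steps is linear in the size of the graph, and the last layer contains the sink. Now apply Lemma 5.1. ∎

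## 6 Concluding Remarks

Nordström [Nor12, Section 6] asked whether his argument could work with $O(r)$ sections per spine, which would reduce the size to $O(cr^3+c^2r^2)$. We obtain this size with different graphs, and make no claim about the shortened Carlson–Savage graphs themselves.

The refutations in Section 5 depend on the structure of the two graph families. Whether resolution can match the black-white pebbling price on every graph of bounded indegree was asked in [Nor12]. It is still listed as open in [JT26], and our arguments do not settle it.

## References

[ADNV17] J. Alwen, S. F. de Rezende, J. Nordström and M. Vinyals. Cumulative space in black-white pebbling and resolution. *ITCS*, 2017.

[AS15] J. Alwen and V. Serbinenko. High parallel complexity graphs and memory-hard functions. *STOC*, 2015.

[BIW04] E. Ben-Sasson, R. Impagliazzo and A. Wigderson. Near optimal separation of tree-like and general resolution. *Combinatorica*, 2004.

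[BN11] E. Ben-Sasson and J. Nordström. Understanding space in proof complexity: Separations and trade-offs via substitutions. *ICS*, 2011. arXiv:1008.1789.

[BW01] E. Ben-Sasson and A. Wigderson. Short proofs are narrow—resolution made simple. *J. ACM*, 2001.

[Coo74] S. A. Cook. An observation on time-storage trade off. *J. Comput. Syst. Sci.*, 1974.

[CS76] S. A. Cook and R. Sethi. Storage requirements for deterministic polynomial time recognizable languages. *J. Comput. Syst. Sci.*, 1976.

[CS82] D. A. Carlson and J. E. Savage. Extreme time-space tradeoffs for graphs with small space requirements. *Inf. Process. Lett.*, 1982.

[DL17] E. D. Demaine and Q. C. Liu. Inapproximability of the standard pebble game and hard to pebble graphs. *WADS*, 2017. arXiv:1707.06343.

[dRMNR21] S. F. de Rezende, O. Meir, J. Nordström and R. Robere. Nullstellensatz size-degree trade-offs from reversible pebbling. *Comput. Complexity*, 2021. arXiv:2001.02481.

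[GT78] J. R. Gilbert and R. E. Tarjan. Variations of a pebble game on graphs. Technical report, Stanford University, 1978.

[JT26] L.-M. Jaser and J. Torán. The blue pebbling cost and the space in tree-like and negative Resolution. arXiv:2608.06443, 2026.

[Kla85] M. M. Klawe. A tight bound for black and white pebbles on the pyramid. *J. ACM*, 1985.

[KS91] B. Kalyanasundaram and G. Schnitger. On the power of white pebbles. *Combinatorica*, 1991.

[LT82] T. Lengauer and R. E. Tarjan. Asymptotically tight bounds on time-space trade-offs in a pebble game. *J. ACM*, 1982.

[Nor12] J. Nordström. On the relative strength of pebbling and resolution. *ACM Trans. Comput. Logic*, 2012. Our numbering follows arXiv:1003.3047 (2010).

[Nor15] J. Nordström. New wine into old wineskins: A survey of some pebbling classics with supplemental results. Manuscript, 2015.
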